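\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ecp}{\widehat{\IC}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\lmax}{\lambda^{\mathrm{max}}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\Hom}{Hom}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title[Height Lower Bounds and the Dirichlet Integral]{Height Lower Bounds for Unicritical Polynomials and the Dirichlet Integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Habegger and Schmidt proved a dynamical Schinzel--Zassenhaus bound for $T^p+c$, with $p$ prime and $0$ periodic, and deduced a lower bound for the canonical height. We give a short proof. It uses neither Dubinin's Theorem nor Hubbard trees, and it does not need their Quill Hypothesis. The capacity estimate comes from one variation of the Dirichlet integral of the local canonical height. The proof also applies when the degree is a prime power and $0$ is preperiodic.
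\end{abstract}

\maketitle

\section{Introduction}

Throughout, $K$ is a number field with ring of integers $\cO_K$ and algebraic closure $\overline K$, and $\IN=\{1,2,\ldots\}$. The iterates of a polynomial $f$ are $f^{(0)}=T$ and $f^{(n)}=f\circ f^{(n-1)}$. A point is \textit{$f$-periodic} if it is fixed by some $f^{(n)}$ with $n\in\IN$. It is \textit{$f$-preperiodic} if its orbit is finite, and \textit{$f$-wandering} otherwise.

For a place $v$ of $\IQ$ let $\IC_v$ be a completed algebraic closure of $\IQ_v$. The \textit{local canonical height} attached to $f\in\IC_v[T]$ of degree $d\ge2$ is
\[
  \lambda_{f,v}(z)=\lim_{n\to\infty}d^{-n}\log\max\{1,|f^{(n)}(z)|_v\}.
\]
It is non-negative and satisfies $\lambda_{f,v}\circ f=d\lambda_{f,v}$. At the Archimedean place we write $\lambda_f$. For $f\in K[T]$, $x\in\overline K$, and $F=K(x)$ put
\[
  \hat h_f(x)=\frac1{[F:\IQ]}\sum_v\sum_{\sigma\in\Hom(F,\IC_v)}\lambda_{\sigma(f),v}(\sigma(x)),
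  \qquad
  \lmax_f(x)=\max_{\sigma\in\Hom(F,\IC)}\lambda_{\sigma(f)}(\sigma(x)).
\]

The purpose of this note is a short proof of the following theorem.

\begin{thm}
  \label{thm:main}
  Let $d$ be a prime power and let $f=T^d+c\in K[T]$ be such that $0$ is $f$-periodic. There is $\kappa=\kappa(K,f)>0$ such that every $f$-wandering $x\in\overline K$ satisfies
  \begin{enumerate}
  \item[(i)] $\lmax_f(x)\ge\kappa/[K(x):K]$, provided $x$ is an algebraic integer;
  \item[(ii)] $\hat h_f(x)\ge\kappa/[K(x):K]^2$.
  \end{enumerate}
\end{thm}

For $f=T^2$, part (i) is the Schinzel--Zassenhaus Conjecture, proved by Dimitrov~\cite{Dim}. For prime $d$ the theorem is the main result of Habegger and Schmidt \cite[Theorem~1.1]{HS}. They impose an additional Quill Hypothesis on the orbit of $0$, in order to apply Dubinin's Theorem~\cite{Dub} on the capacity of a union of radial segments. They later removed this hypothesis and treated a class of hyperbolic polynomials of prime power degree \cite[Theorems~1.1--1.3]{HS2}. That proof uses Hubbard trees, core entropy, and estimates for Vandermonde determinants. Mello~\cite{Mello} has since improved the exponent $2$ in (ii) to $1+o(1)$ by Dobrowolski's method, and his bound does not imply (i). Hao~\cite{Hao} proved (i) for certain polynomials with infinite critical orbits, using the Quill Hypothesis and the capacity estimate of~\cite{HS}.

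Two additional paragraphs give the following extension.

\begin{thm}
  \label{thm:preper}
  Theorem~\ref{thm:main} remains true if $0$ is only assumed to be $f$-preperiodic.
\end{thm}

This contains \cite[Theorem~4.4]{HS}, where the Quill Hypothesis is assumed and the exponents depend on $f$. To our knowledge part (i) is new in this generality.

The frame of the proof is Dimitrov's, in the dynamical form given to it in~\cite{HS}. In Section~\ref{sec:series} we attach to $x$ a power series that has integral coefficients and is algebraic but not rational. By a theorem of P\'olya and Bertrandias, its branch points cannot lie on a continuum of capacity less than $1$ in every complex embedding. So the task is to pass a continuum of capacity less than $1$ through any $m$ points at which $\lambda_f\le\epsilon$, where $\epsilon$ is a small multiple of $1/m$.

This is the difficult step in \cite{HS} and \cite{HS2}, both of which build a tree through the points. Our contribution, in Section~\ref{sec:domain}, is that no tree is needed. The set $\{\lambda_f\le\epsilon\}$ is already a continuum through the points. Its capacity $e^\epsilon$ is only slightly too large, and we reduce it by a diffeomorphism. The function $(\partial\lambda_f/\partial z)^2$ vanishes near $0$ but not near $\infty$, so it is not holomorphic. Hence a diffeomorphism supported in some disk lowers the Dirichlet integral of $\lambda_f$. We lift it to $m$ preimages of the disk that avoid the given points, using an iterate of degree comparable to $m$. Each lift saves a constant times $1/m^2$. The total saving, a constant times $1/m$, outweighs $\epsilon$.

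The link between such variations and holomorphic quadratic differentials is classical. It is familiar from the Hopf differential and from Schiffer's interior variation~\cite{Schiffer}. We pass from the Dirichlet integral to the capacity by Gr\"otzsch's length--area method. Pulling back by an iterate of degree comparable to $m$ is an idea of~\cite{HS}, and preimages of disks are counted in \cite[Proposition~2.1]{HS2}.

The theorems are deduced in Section~\ref{sec:proofs}. Beyond basic algebra and complex analysis we quote four textbook results: the Riemann Mapping Theorem, the existence of the B\"ottcher coordinate, Weyl's Lemma, and Kronecker's rationality criterion. Each is stated where it is used. All complex embeddings are treated alike, and we need no information on the ramification of $K$. On the other hand, we do not compute $\kappa$, whereas Dubinin's Theorem gives good numerical constants in \cite{Dim} and~\cite{HS}.

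\section{Constructing an Integral Power Series}
\label{sec:series}

In this section $d=p^\nu$ with $p$ prime and $\nu\in\IN$, and $f=T^d+c$ with $c\in\cO_K$. For a monic $A=\prod_{i=1}^D(X-x_i)\in\cO_K[X]$ and $j\ge0$ we put
\[
  A_j=\prod_{i=1}^D\bigl(X-f^{(j)}(x_i)\bigr)\in\cO_K[X].
\]
Congruences are coefficientwise in the ring of all algebraic integers. For elements of $\cO_K$ they are equivalent to congruences in $\cO_K$.

The next lemma extends the congruences modulo $p^2$ of \cite{Dim} and \cite{HS}. Such growing congruences appear in \cite[Section~3]{Mello} and \cite[Lemma~2.1]{Hao}.

\begin{lemma}
  \label{lem:cong}
  There are integers $0\le k<l$, depending only on $K$ and $f$, such that $A_{k+n}\equiv A_{l+n}\pmod{pd^n}$ for all monic $A\in\cO_K[X]$ and all $n\ge0$.
\end{lemma}
\begin{proof}
  Modulo $p$ the map $a\mapsto a^d$ is a ring endomorphism. So $f^{(j)}(x_i)\equiv x_i^{d^j}+f^{(j)}(0)$, and if $A=\sum_i a_iX^i$, then
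  \[
    A_j\equiv\sum_i a_i^{d^j}\bigl(X-f^{(j)}(0)\bigr)^i\pmod p.
  \]
  As $\cO_K/p\cO_K$ is finite, there are $k<l$ with $f^{(k)}(0)\equiv f^{(l)}(0)$ and $a^{d^k}\equiv a^{d^l}\pmod p$ for all $a\in\cO_K$. This settles $n=0$.

  For a monic $B\in\cO_K[X]$ let $B^*$ be obtained by raising the roots of $B$ to the $p$-th power. Then $A_{j+1}$ arises from $A_j$ by applying this operation $\nu$ times and substituting $X-c$ for $X$. By induction on $n$ it suffices to show that if $B$ and $C=B+p^tG$ are monic of equal degree, with $t\ge1$ and $G\in\cO_K[X]$, then $B^*\equiv C^*\pmod{p^{t+1}}$.

  Let $\zeta$ run over the $p$-th roots of unity. We have $B^*(X^p)=\pm\prod_\zeta B(\zeta X)$, where the sign depends only on $p$ and the degree. With $W=G(X)\prod_{\zeta\ne1}B(\zeta X)$ we find
  \[
    \prod_\zeta C(\zeta X)\equiv\prod_\zeta B(\zeta X)+p^t\sum_\zeta W(\zeta X)\pmod{p^{2t}}.
  \]
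  The last sum is divisible by $p$, since $\sum_\zeta\zeta^j\in\{0,p\}$ for all $j$.
\end{proof}

We now extract a root whose order is just large enough to rule out rationality. This device is also used in \cite[Corollary~2.2 and Proposition~2.11]{Hao}.

\begin{prop}
  \label{prop:series}
  Let $k,l$ be as in Lemma~\ref{lem:cong}. Let $x$ be an $f$-wandering algebraic integer whose minimal polynomial $A$ over $K$ has degree $D$. There is $n\in\IN$ with $d^{n-1}\mid D$ and the following properties.
  \begin{enumerate}
  \item[(i)] The product $A_{k+n}A_{l+n}$ has at most $2D/d^{n-1}$ distinct roots.
  \item[(ii)] There is $\phi\in\cO_K[[1/X]]$ with constant term $1$ such that $\phi^{d^n}=A_{l+n}/A_{k+n}$ and $\phi\notin K(X)$.
  \end{enumerate}
\end{prop}
\begin{proof}
  Let $n\in\IN$ be minimal such that $A_{k+n}$ is not a $d^n$-th power in $\overline K[X]$. It exists because all $A_j$ have degree $D$. Then $A_{k+n-1}$ is a $d^{n-1}$-th power, trivially so if $n=1$. Thus $d^{n-1}\mid D$ and $A_{k+n-1}$ has at most $D/d^{n-1}$ distinct roots. The roots of $A_{k+n}$ and of $A_{l+n}$ are their images under $f$ and $f^{(l-k+1)}$, which gives (i).

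  The coefficient of $Y^j$ in the binomial series $(1+pd^nY)^{1/d^n}$ is
  \[
    \binom{1/d^n}{j}(pd^n)^j=\frac{p^j}{j!}\prod_{i=0}^{j-1}(1-id^n).
  \]
  The left side is integral at each prime $\ell\ne p$, since $1/d^n\in\IZ_\ell$. The right side is integral at $p$. So the series lies in $\IZ[[Y]]$. By Lemma~\ref{lem:cong} we have $A_{l+n}/A_{k+n}=1+pd^nY$ for some $Y\in X^{-1}\cO_K[[1/X]]$, and substituting gives $\phi$.

  Let $Z$ be the set of roots of $A_{k+n}$. The set of roots of $A_{l+n}$ is $f^{(l-k)}(Z)$, and both sets are Galois orbits over $K$. If they met, then $f^{(l-k)}(Z)=Z$ and $x$ would be $f$-preperiodic. So $A_{k+n}$ and $A_{l+n}$ are coprime. By the choice of $n$ their quotient is not the $d^n$-th power of a rational function.
\end{proof}

\section{Deforming a Simply Connected Domain}
\label{sec:domain}

Let $U\subseteq\ecp=\IC\cup\{\infty\}$ be a simply connected domain that contains $\infty$ and omits more than one point. We call such a $U$ an \textit{exterior domain}. By the Riemann Mapping Theorem there is a unique $r>0$ for which there is a biholomorphic map
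\begin{equation}
  \label{eq:riemann}
  \psi\colon\{|w|>r\}\cup\{\infty\}\to U\quad\text{with}\quad\psi(w)=w+O(1)\text{ as }w\to\infty.
\end{equation}
The number $r$ is the \textit{capacity} $\capa(\ecp\ssm U)$. This may be taken as the definition, as we use no other property of the capacity.

In this section $d\ge2$ is any integer and $f=T^d+c\in\IC[T]$. We assume that $\cP=\{f^{(j)}(0):j\in\IN\}$ is finite and that $f\ne T^2-2$. Both conditions hold if $0$ is $f$-periodic. We abbreviate $\lambda=\lambda_f$.

\begin{prop}
  \label{prop:domain}
  There is $\kappa_0=\kappa_0(f)>0$ with the following property. Let $m\in\IN$ and let $S\subseteq\IC$ be a set of at most $m$ points on which $\lambda\le\kappa_0/m$. Then there is an exterior domain $U$ with $U\cap S=\emptyset$ and $\capa(\ecp\ssm U)<1$.
\end{prop}

Let $u\ge0$ be continuous on an open set $V\subseteq\IC$ and smooth where it is positive. Its \textit{Dirichlet integral} is the area integral
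\[
  E(u,V)=\int_{V\cap\{u>0\}}|\nabla u|^2.
\]
It is conformally invariant: $E(u\circ\gamma,V')=E(u,V)$ if $\gamma\colon V'\to V$ is biholomorphic.

The function $\lambda$ is continuous on $\IC$. Put $\Omega=\{\lambda>0\}$. Since the critical orbit is bounded, the B\"ottcher coordinate is a biholomorphic map $\beta\colon\Omega\to\{|w|>1\}$ with $\beta(z)=z+O(1)$ at $\infty$ and $\lambda=\log|\beta|$ on $\Omega$, see \cite[\S9]{Milnor}. Hence
\begin{equation}
  \label{eq:energy}
  E(\lambda,\{\lambda<L\})=\int_{1<|w|<e^L}|w|^{-2}=2\pi L\quad\text{for all }L>0.
\end{equation}
Subscripts $z$ and $\bar z$ denote Wirtinger derivatives. We define
\[
  q=4\lambda_z^2=(\beta'/\beta)^2\ \text{ on }\Omega,\qquad q=0\ \text{ on }\IC\ssm\Omega.
\]
On $\Omega$ we have $|q|=|\nabla\lambda|^2$. So $q$ is locally integrable on $\IC$ by (\ref{eq:energy}).

\begin{lemma}
  \label{lem:weyl}
  There are an open disk $\Delta\subseteq\IC\ssm\cP$ and a smooth $\chi\colon\IC\to\IC$ with compact support in $\Delta$ such that $\int q\chi_{\bar z}=1$.
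\end{lemma}
\begin{proof}
  Otherwise $\int q\chi_{\bar z}=0$ for all such $\Delta$ and $\chi$. Weyl's Lemma \cite[Lemma~A.6.10]{AIM} says that a locally integrable function with this property agrees almost everywhere on each $\Delta$ with a holomorphic function. These functions glue to a holomorphic $Q$ on the connected set $\IC\ssm\cP$, and $Q=q\ne0$ on $\Omega$.

  Suppose $f^{(j)}(0)=0$ for some $j\in\IN$. Then $(f^{(j)})'(0)=0$, so $f^{(j)}$ maps a small disk around $0$ into itself. On this disk $\lambda$ and $q$ vanish. The Identity Theorem gives $Q=0$, a contradiction.

  The remaining case is needed only for Theorem~\ref{thm:preper}. Being locally integrable on $\IC$, the function $Q$ has at worst simple poles at the points of $\cP$. Also $Q\sim z^{-2}$ at $\infty$. So $Q$ is rational and its set $Z$ of poles has at least two elements. Differentiating $\lambda\circ f=d\lambda$ gives $Q(f(z))z^{2d-2}=Q(z)$. Hence $f^{-1}(Z\ssm\{c\})\subseteq Z$ and $d\cdot\#(Z\ssm\{c\})\le\#Z$. This forces $d=2$ and $Z=\{c,b\}=f^{-1}(b)$ for some $b\ne c$. So $b=-c\ne0$ and $c^2+c=-c$. Thus $f=T^2-2$, which we excluded.
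\end{proof}

\begin{lemma}
  \label{lem:variation}
  Let $\Delta$ be as in Lemma~\ref{lem:weyl}. There is a diffeomorphism $h\colon\Delta\to\Delta$, equal to the identity outside a compact subset of $\Delta$, such that
  \[
    \eta=E(\lambda,\Delta)-E(\lambda\circ h^{-1},\Delta)>0.
  \]
\end{lemma}
\begin{proof}
  Put $h(z)=z+t\chi(z)$. For small $t>0$ the map $t\chi$ has Lipschitz constant less than $1$, so $h$ is a diffeomorphism of $\IC$. It is the identity off the support of $\chi$ and therefore preserves $\Delta$. Its Jacobian is $J=|h_z|^2-|h_{\bar z}|^2>0$, and the chain rule gives
  \[
    (\lambda\circ h^{-1})_z\circ h=\bigl(\lambda_z\overline{h_z}-\overline{\lambda_z}\,\overline{h_{\bar z}}\bigr)/J\quad\text{on }\Omega.
  \]
  Let $\mu=h_{\bar z}/h_z$, so that $\mu=t\chi_{\bar z}+O(t^2)$ uniformly. A change of variables yields
  \begin{align*}
    E(\lambda\circ h^{-1},\Delta)
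    &=\int_{\Delta\cap\Omega}\frac{4\,\bigl|\lambda_z-\overline\mu\,\overline{\lambda_z}\bigr|^2}{1-|\mu|^2}
    =\int_\Delta\frac{(1+|\mu|^2)|q|-2\operatorname{Re}(\mu q)}{1-|\mu|^2}\\
    &=E(\lambda,\Delta)-2t+O(t^2).
  \end{align*}
  So any sufficiently small $t>0$ will do.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:domain}]
  Fix $\Delta,h,\eta$ as above; they depend only on $f$. Put $\kappa_0=\eta/(16\pi d^2)$ and $\epsilon=\kappa_0/m$. Choose $N=d^n$ with $2m\le N<2dm$.

  The critical values of $f^{(n)}$ lie in $\cP$, so none lies in $\Delta$. Thus the preimage of $\Delta$ is a disjoint union of $N$ bounded domains, each mapped biholomorphically onto $\Delta$ by $f^{(n)}$. At most $m$ of them meet $S$. So we can pick $m$ of them, $\Delta_1,\ldots,\Delta_m$, that do not. Define a diffeomorphism $H$ of $\IC$ by
  \[
    H=(f^{(n)}|_{\Delta_j})^{-1}\circ h\circ f^{(n)}\ \text{ on each }\Delta_j,\qquad H(z)=z\ \text{ elsewhere},
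  \]
  and put $u=\lambda\circ H^{-1}$. On $\Delta_j$ we have $\lambda=N^{-1}\lambda\circ f^{(n)}$ and $u=N^{-1}(\lambda\circ h^{-1})\circ f^{(n)}$. Conformal invariance gives $E(u,\Delta_j)=E(\lambda,\Delta_j)-\eta/N^2$. Outside a compact subset of $\bigcup_j\Delta_j$ we have $u=\lambda$. So (\ref{eq:energy}) implies
  \begin{equation}
    \label{eq:saving}
    E(u,\{u<L\})=2\pi L-m\eta/N^2\quad\text{for all large }L.
  \end{equation}

  Let $U=\{u>\epsilon\}\cup\{\infty\}$. This is an exterior domain, because $H\circ\beta^{-1}$ maps the disk $\{|w|>e^\epsilon\}\cup\{\infty\}$ homeomorphically onto it. It avoids $S$, because $u=\lambda\le\epsilon$ on $S$. Let $r$ and $\psi$ be as in (\ref{eq:riemann}). It remains to show $r<1$.

  The function $g=u\circ\psi$ is smooth on $\{|w|>r\}$. It tends to $\epsilon$ as $|w|\to r$, since $u=\epsilon$ on $\partial U$. Moreover, $g(w)=\log|w|+o(1)$ as $w\to\infty$. So the supremum of $g$ on the annulus $V_R=\{r<|w|<R\}$ is $\log R+o(1)$ as $R\to\infty$. By conformal invariance and (\ref{eq:saving}),
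  \[
    E(g,V_R)\le2\pi\log R-m\eta/N^2+o(1).
  \]
  In polar coordinates $(s,\theta)$ we have $s|\nabla g|^2\ge s(\partial_sg)^2\ge2\partial_sg-1/s$. Therefore
  \[
    E(g,V_R)\ge\int_0^{2\pi}\!\!\int_r^R\Bigl(2\partial_sg-\frac1s\Bigr)\,ds\,d\theta
    =4\pi(\log R-\epsilon)-2\pi\log\frac Rr+o(1).
  \]
  We compare the two bounds, let $R\to\infty$, and obtain
  \[
    2\pi\log r\le4\pi\epsilon-\frac{m\eta}{N^2}<\frac{4\pi\kappa_0}m-\frac{\eta}{4d^2m}=0.\qedhere
  \]
\end{proof}

\section{Proof of the Theorems}
\label{sec:proofs}

We need only an easy case of the P\'olya--Bertrandias Theorem \cite[Th\'eor\`eme~5.4.6]{Amice}. For completeness we include the classical argument, using Faber polynomials.

\begin{lemma}
  \label{lem:polya}
  Let $\phi=\sum_{j\ge0}a_jX^{-j}\in\cO_K[[1/X]]$. Suppose that for each $\sigma\in\Hom(K,\IC)$ the series $\sigma(\phi)$ is the expansion at $\infty$ of a holomorphic function on an exterior domain $U_\sigma$ with $\capa(\ecp\ssm U_\sigma)<1$. Then $\phi\in K(X)$.
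\end{lemma}
\begin{proof}
  Kronecker's criterion \cite[Chapter~I]{Salem} states that $\phi$ is rational if $\delta_n=\det(a_{i+j+1})_{0\le i,j<n}$ vanishes for all large $n$. As $\delta_n\in\cO_K$, it suffices to show that $\sigma(\delta_n)\to0$ for each $\sigma$.

  Take $r$ and $\psi$ as in (\ref{eq:riemann}) for $U_\sigma$, and fix $r<\rho'<\rho<1$. Let $\Gamma'$ and $\Gamma$ be the images under $\psi$ of the circles $|w|=\rho'$ and $|w|=\rho$. For $z\in\Gamma'$ put
  \[
    P_j(z)=\frac1{2\pi\sqrt{-1}}\int_\Gamma\frac{\psi^{-1}(\xi)^j}{\xi-z}\,d\xi,
  \]
  so that $P_j=O(\rho^j)$ uniformly on $\Gamma'$. Moving $\Gamma$ out to a large circle shows that $P_j$ is the polynomial part of the expansion of $(\psi^{-1})^j$ at $\infty$. So it is monic of degree $j$. Now $\sigma(a_{j+1})=\frac1{2\pi\sqrt{-1}}\int_{\Gamma'}z^j\sigma(\phi)\,dz$, and row and column operations give
  \[
    \sigma(\delta_n)=\det\Bigl(\frac1{2\pi\sqrt{-1}}\int_{\Gamma'}P_iP_j\,\sigma(\phi)\,dz\Bigr)_{0\le i,j<n}.
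  \]
  The entries have modulus at most $C\rho^{i+j}$, with $C$ independent of $i,j,n$. Hence $|\sigma(\delta_n)|\le n!\,C^n\rho^{n(n-1)}\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  We only use that $0$ is $f$-preperiodic and that $f\ne T^2-2$. For $j\in\IN$ the number $f^{(j)}(0)$ is the value at $c$ of a monic polynomial over $\IZ$ of degree $d^{j-1}$. Two of these values coincide, so $c\in\cO_K$. Thus Section~\ref{sec:series} applies to $f$, and Section~\ref{sec:domain} applies to $\sigma(f)$ for every $\sigma\in\Hom(K,\IC)$. Let $\kappa_1$ be the least of the constants $\kappa_0(\sigma(f))$.

  For (i), let $A,D,k,l,n,\phi$ be as in Proposition~\ref{prop:series} and put $m=2D/d^{n-1}$. We claim that
  \begin{equation}
    \label{eq:final}
    \lmax_f(x)>\frac{\kappa_1}{md^{l+n}}=\frac{\kappa_1}{2d^{l+1}D}.
  \end{equation}
  This proves (i), since $D=[K(x):K]$ and $l$ does not depend on $x$.

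  Suppose (\ref{eq:final}) fails, and let $\sigma\in\Hom(K,\IC)$. The polynomial $\sigma(A_{k+n}A_{l+n})$ has at most $m$ distinct roots. Each has the form $\sigma(f)^{(j)}(\tau(x))$, where $j\le l+n$ and $\tau\in\Hom(K(x),\IC)$ extends $\sigma$. So $\lambda_{\sigma(f)}\le d^{l+n}\lmax_f(x)\le\kappa_1/m$ at these roots. By Proposition~\ref{prop:domain} they are omitted by an exterior domain $U_\sigma$ with $\capa(\ecp\ssm U_\sigma)<1$. The function $\sigma(A_{l+n}/A_{k+n})$ has no zeros or poles on the simply connected domain $U_\sigma$ and equals $1$ at $\infty$. So it has a holomorphic $d^n$-th root on $U_\sigma$ that equals $1$ at $\infty$, and the expansion of this root is $\sigma(\phi)$. Lemma~\ref{lem:polya} gives $\phi\in K(X)$, contrary to Proposition~\ref{prop:series}(ii).

  Part (ii) follows from (i) as in~\cite{HS}. Put $M=[K(x):\IQ]=[K:\IQ][K(x):K]$. All local heights are non-negative. So if $x$ is an algebraic integer, we apply (i) to $\hat h_f(x)\ge\lmax_f(x)/M$. Otherwise $|\sigma(x)|_v>1$ for some prime $v$ and some $\sigma\in\Hom(K(x),\IC_v)$. Ramification indices are at most $M$, so $|\sigma(x)|_v\ge2^{1/M}$. As $c$ is integral, the ultrametric inequality gives $\lambda_{\sigma(f),v}(\sigma(x))=\log|\sigma(x)|_v$. Hence $\hat h_f(x)\ge(\log2)/M^2$. In both cases (ii) holds after decreasing $\kappa$.
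\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:preper}]
  The preceding proof covers every case except $f=T^2-2$. For this $f$, write an $f$-wandering algebraic integer as $x=y+1/y$. Then $y$ is an algebraic integer with $[K(y):K]\le2[K(x):K]$, and $f^{(n)}(x)=y^{2^n}+y^{-2^n}$ for all $n$. So $y$ is $T^2$-wandering and $\lmax_f(x)\ge\lmax_{T^2}(y)$. Part (i) follows from Theorem~\ref{thm:main} for $T^2$, and (ii) follows from (i) as before.
\end{proof}

\end{document}
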